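\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\begin{center}
{\Large\bf Jordan blocks and correlations near the light cone\\ in integrable unitary circuits}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Infinite-temperature correlations in the Trotterized Heisenberg chain are generated by commuting, non-diagonalizable transfer matrices, whose width $m$ measures the distance from the light cone. Their Jordan form was known only for $m\le3$. We determine it for every $m$, at all but finitely many values of the gate parameter $\lambda$. Each generalized eigenspace is described by the cohomology of an ordinary or weighted Grassmannian, and the block sizes follow from a Gaussian binomial coefficient. We also prove that all nontrivial eigenvalues are bounded by $\tanh^2(\pi\lambda/2)$, independently of $m$, and relate the blocks to the spin correlation function. For $0<|\lambda|<1/\sqrt3$ this gives the exact long-time asymptotics at every fixed distance from the light cone, and the threshold is sharp. The eigenvalue bound extends to out-of-time-order correlators.
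}

\tableofcontents

\section{Introduction}

Unitary circuits are among the few settings in which the dynamics of interacting quantum systems can be followed exactly. Their light cone is strict, so a correlation function of the infinite system reduces to a finite network of gates. On the light cone this network is a power of a single-site channel \cite{BKP}. Further inside it is a power of a transfer matrix whose dimension grows exponentially with the distance from the edge \cite{CL}.

Integrable circuits \cite{VZP} offer a way of controlling this growth. The basic example is the Trotterized Heisenberg chain, in which spin spreads superdiffusively \cite{LZP}. For the Hamiltonian chain the superdiffusive exponent has recently been derived from bounds on the second moment of the correlations (see Ref.~\cite{Takasan} and references therein). Exact results also exist for circuits of finite size \cite{HJPXZ} and for fronts expanding into the vacuum \cite{Krajnik}. These works do not give the infinite-temperature correlation function near the light cone.

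That problem was taken up by Claeys, Herzog-Arbeitman and Lamacraft \cite{CHL}. They showed that the light-cone transfer matrices $\tau_m(\lambda)$ commute for different gate parameters $\lambda$, that their eigenvalues are those of integrable spin-$1$ chains, and that they are not diagonalizable. They found the Jordan form for widths $m\le3$ and pointed out that a theorem of Mukhin, Tarasov and Varchenko \cite{MTV} attaches a local algebra to each generalized eigenspace. The general block structure was left open, and was identified as the obstacle to extracting the long-time dynamics. For the related temporal transfer matrix, Jordan blocks have been classified at the free-fermion point \cite{VM}.

Here we compute all of these local algebras, with three results.
\begin{enumerate}
\item The Jordan blocks of an eigenvalue $t(\lambda)$ depend only on $m$, on the order $n$ of its pole at $\lambda=i$, and on the order $d$ of its zero at $\lambda=0$. They are given by Eq.~\eqref{eq:jordan} whenever $t'(\lambda)\neq0$. Only $d=n$ and $d=n+1$ occur, and we count the eigenvalues of each kind.
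\item Apart from a simple eigenvalue $1$, all eigenvalues obey $|t(\lambda)|\le\tanh^2(\pi\lambda/2)$. The spectral gap therefore stays open as $m\to\infty$.
\item For $0<|\lambda|<1/\sqrt3$ and every fixed $m$, the spin correlation function after $N\to\infty$ steps along the light cone is
\begin{equation}\label{eq:main}
c_m(N)=\frac{1}{(m-1)!^2}\left(\frac{N}{\lambda(1+\lambda^2)}\right)^{2m-2}\left(\frac{\lambda^2}{1+\lambda^2}\right)^{N}\left[1+O(N^{-1})\right].
\end{equation}
All power-law corrections are contained in one double contour integral. For other $\lambda$ we obtain the top-order term contributed by each eigenvalue, up to a single constant independent of $m$ and $\lambda$.
\end{enumerate}
Gaussian binomial coefficients have appeared before in the Jordan forms of the eclectic spin chain \cite{ACS,NW} and of quadratic fermionic operators \cite{KYTK}. Our use of the hard Lefschetz theorem follows an idea of Stanley \cite{Stanley}.

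\subsection{Correlations and the light-cone transfer matrix}

The circuit is a brickwork of two-qubit gates $\check R(\lambda)=(\id+i\lambda P)/(1+i\lambda)$, where $P$ is the swap and $\lambda$ is real. We write $u$ for a complex spectral parameter and set $R(u)=P\check R(u)=(u-iP)/(u-i)$. The transfer matrix of Ref.~\cite{CHL} acts on operators $X$ on $m$ qubits as
\begin{equation}\label{eq:tau}
\tau_m(u)[X]=\tfrac12\tr_a\left[M(u)\,X\,M(u)^{-1}\right],\qquad M(u)=R_{am}(u)\cdots R_{a1}(u),
\end{equation}
where $a$ is an auxiliary qubit. These maps commute with each other and with global spin rotations. With $\langle\cdot\rangle$ the normalized trace, the spin correlation at separation $N-m+1$ after $N+m-1$ layers of gates is \cite{CHL}
\begin{equation}
c_m(N)=\left\langle\sigma^z_m\,\tau_m(\lambda)^N[\sigma^z_1]\right\rangle .
\end{equation}
Three properties follow directly from Eq.~\eqref{eq:tau}:
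\begin{gather}
\tau_m(u)[\id\otimes X]=\id\otimes\tau_{m-1}(u)[X],\qquad \tr_m\tau_m(u)[X]=\tau_{m-1}(u)[\tr_mX],\label{eq:nest}\\
\tau_m(0)[X]=\id\otimes\tfrac12\tr_mX .\label{eq:shift}
\end{gather}
By an \emph{eigenvalue} we mean a joint eigenvalue $t(u)$ of the commuting family. It is a rational function of $u$.

\subsection{Outline}

Section~\ref{sec:jordan} derives the Jordan form. Section~\ref{sec:corr} proves the spectral gap and the asymptotics of the correlations, and Section~\ref{sec:otoc} extends the gap to out-of-time-order correlators. Section~\ref{sec:conc} lists what remains open. The appendices treat the weighted Grassmannian and a few small chains.

\section{Jordan blocks from integrability}\label{sec:jordan}

\subsection{Spin-$1/2$ and spin-$1$ chains}\label{sec:chains}

Right multiplication by $-\vec\sigma_j$ obeys the Pauli algebra and defines a second spin $j'$. Right multiplication by $P_{aj}$ then becomes $1-P_{aj'}$. With $L_{aj}(u)=u-iP_{aj}$,
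\begin{equation}\label{eq:half}
2(1+u^2)^m\tau_m(u)=\tr_a\left[L_{am}(u)\cdots L_{a1}(u)\,L_{a1'}(u+i)\cdots L_{am'}(u+i)\right].
\end{equation}
This is an inhomogeneous spin-$1/2$ chain with $2m$ sites \cite{CHL}.

\textbf{The Wronskian equation.} Fix an integer total spin $S$, and write $[\mathbf a,\mathbf b]=(a_1b_2-a_2b_1)/(i(2S+1))$ for two-component vectors. Let $w(u)$ be monic of degree $j$. A \emph{solution with denominator $w$} is a vector $\y=(Q_1,Q_2)/w$, with monic polynomials $Q_1$ and $Q_2$ of degrees $j-S$ and $j+S+1$, such that
\begin{equation}\label{eq:wronski}
[\y(u),\y(u+i)]=1 .
\end{equation}
Solutions related by $Q_2\to Q_2+cQ_1$ are identified. Clearing denominators gives $2j$ equations for $2j$ coefficients, which make sense over any commutative algebra. Let $\mathcal O_{m,S}$ be the algebra generated by the coefficients, subject to these equations with $w=u^m$.

Ref.~\cite[Section 6]{MTV} treats the chain $\tr_a[(v-z_L+P_{aL})\cdots(v-z_1+P_{a1})]$ under the condition $z_j\ne z_l+1$ for $j>l$. Eq.~\eqref{eq:half} has $v=iu$ and $z=(1,\dots,1,0,\dots,0)$, so the condition holds. In our notation the theorem states that the highest-weight vectors of spin $S$ form the regular representation of $\mathcal O_{m,S}$. The transfer matrix acts as multiplication by $\tau(u)=\frac12[\y(u-i),\y(u+i)]$, and its coefficients generate the algebra. The linear relation between three vectors in a plane gives Baxter's equation,
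\begin{equation}\label{eq:baxter}
2\tau(u)\,\y(u)=\y(u+i)+\y(u-i).
\end{equation}

An eigenvalue behaves as $t(u)\simeq1-S(S+1)/(2u^2)$ at large $u$. It therefore determines $S$ and a single complex solution $\y_0$. Its generalized eigenspace consists of $2S+1$ copies of the local factor of $\mathcal O_{m,S}$ at $\y_0$, which we call $A_m$. A homomorphism from $A_m$ to a finite-dimensional local algebra $C$ is the same as a solution over $C$ that has denominator $u^m$ and reduces to $\y_0$.

\textbf{Multiplicities.} For $2m$ generic inhomogeneities, reordering the factors in Eq.~\eqref{eq:half} is a spin-preserving similarity transformation. Characteristic polynomials are continuous, so the eigenvalues and their multiplicities are independent of the order for all inhomogeneities. Following Ref.~\cite{CHL}, place each $j'$ next to $j$. The pair acts as $X_j\mapsto R_{aj}X_jR_{aj}^{-1}$. This fixes the identity and sends a traceless $X_j$ to
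\begin{equation}
\frac{u}{1+u^2}\,\mathcal L_{aj}(u)X_j+\frac{X_a}{1+u^2},\qquad \mathcal L_{aj}(u)=u-i\,\vec\sigma_a\cdot\vec S_j ,
\end{equation}
where $\vec S_j=[\vec\sigma_j/2,\,\cdot\,]$ has spin $1$. The reordered transfer matrix is thus block triangular. It has one diagonal block for each set of sites carrying traceless operators, and for a set of $j$ sites this block is
\begin{equation}\label{eq:theta}
\theta_j(u)=\frac12\left(\frac{u}{1+u^2}\right)^j\Lambda_j(u),\qquad \Lambda_j(u)=\tr_a\left[\mathcal L_{aj}(u)\cdots\mathcal L_{a1}(u)\right].
\end{equation}

Since $\sigma^y\vec\sigma^{\,*}\sigma^y=-\vec\sigma$, the homogeneous spin-$1$ transfer matrix $\theta_j(u)$ is Hermitian for real $u$, and hence diagonalizable. By a theorem of Tarasov \cite{Tarasov}, diagonalizability implies that each of its eigenvalues belongs to a single spin multiplet. Set $\nu_j=1$ if $t$ is an eigenvalue of $\theta_j$, and $\nu_j=0$ otherwise. Then
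\begin{equation}\label{eq:dim}
\dim A_m=\sum_j\binom mj\nu_j .
\end{equation}

\subsection{Regular and resonant eigenvalues}\label{sec:res}

The \emph{level} $n$ of $t$ is the order of the pole of $\y_0$ at the origin, so that $t$ is an eigenvalue of $\tau_m$ exactly when $m\ge n$. By Eq.~\eqref{eq:wronski}, $\y_0(i)\neq0$. Eq.~\eqref{eq:baxter} near $u=i$ then shows that $n$ is also the order of the pole of $t$ at $i$. Near $u=0$ it shows that $t$ vanishes to some order $d\ge n$. We write
\begin{equation}
t(u)=\alpha_t\,u^d+\dots,\qquad r=d-n,\qquad k=m-n,\qquad D=dk,
\end{equation}
and call $t$ \emph{regular} if $r=0$ and \emph{resonant} otherwise. The only eigenvalue of level $0$ is $t=1$, which is simple. From now on $n\ge1$.

By Eq.~\eqref{eq:theta}, $\nu_j=0$ unless $n\le j\le d$. Hence $\nu_n=1$ and $A_n=\C$, which means that the Jacobian of the $2n$ equations is invertible at $\y_0$. By Hensel's lemma, $\y_0$ deforms uniquely to a solution with denominator $p$, for any monic $p$ of degree $n$ whose lower coefficients are nilpotent.

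\textbf{Weierstrass polynomials.} Consider a power series over $A_m$ whose reduction to $\C$ vanishes to order $j$. It factorizes uniquely into an invertible series and a monic polynomial of degree $j$ with nilpotent lower coefficients, its Weierstrass polynomial. Let
\begin{equation}
h(u)=u^d-e_1u^{d-1}+\dots+(-1)^de_d
\end{equation}
be the Weierstrass polynomial of $\tau(u)$. The right-hand side of Eq.~\eqref{eq:baxter} is regular at the origin, so $h\y$ is a polynomial vector. In other words, \emph{$\y$ is also a solution with denominator $h$}. This is the key observation, because the degree of $h$ does not depend on $m$.

Let $y$ be the first component of $\y$ whose reduction has a pole of order $n$. Let $q$ and $g$ be the Weierstrass polynomials of $u^my$ and $hy$. They have degrees $k$ and $r$, and uniqueness of the factorization gives
\begin{equation}\label{eq:hq}
h(u)\,q(u)=u^m g(u).
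\end{equation}

\textbf{Resonances are simple.} We now show that
\begin{equation}\label{eq:rigid}
r\le1,\qquad \nu_d=1,\qquad A_d/(e_1,\dots,e_d)=\C .
\end{equation}
For $r=0$ this is already known. Suppose that $r\geq1$ and take $m=n+1$. Then $q=u-\beta$ with $\beta$ nilpotent, and dividing Eq.~\eqref{eq:hq} by $q$ gives
\begin{equation}\label{eq:h0}
h(0)=\beta^ng(\beta).
\end{equation}
This element is nonzero. Indeed, by Eqs.~\eqref{eq:nest} and \eqref{eq:shift} the image of $\tau_{n+1}(0)$ contains an eigenvector with eigenvalue $t$. So $\tau(0)$ does not vanish in $A_{n+1}$, and it equals $h(0)$ times a unit.

Over $\C[b]/(b^{n+1})$ we have $u^{n+1}=(u-b)p$, with $p=u^n+bu^{n-1}+\dots+b^n$. The deformation of $\y_0$ with denominator $p$ therefore also has denominator $u^{n+1}$. It defines a homomorphism
\begin{equation}
\pi:A_{n+1}\to\C[b]/(b^{n+1}),\qquad \pi(\beta)=b .
\end{equation}
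This map is onto, and by Eq.~\eqref{eq:dim} its kernel $K$ has dimension $\nu_{n+1}\le1$. In particular $\beta K=0$. Modulo $b^2$ we have $p=(u+b/n)^n$, so by uniqueness the deformed solution is the translate $\y_0(u+b/n)$. Consequently
\begin{equation}\label{eq:first}
\pi(h)\equiv(u+b/n)^d,\qquad \pi(g)\equiv(u+b/n)^r\pmod{b^2}.
\end{equation}

If $r\ge2$, then $g(\beta)\in\beta^2A_{n+1}+K$. As $\beta^{n+1}\in K$, Eq.~\eqref{eq:h0} would give $h(0)\in\beta K=0$, a contradiction. Thus $r=1$. Now $\pi(h(0))=0$, so $h(0)$ spans $K$ and $\nu_{n+1}=1$. Finally, $\pi(e_1)$ generates the ideal $(b)$ by Eq.~\eqref{eq:first}. So $e_1$ and $e_d$ generate the maximal ideal of $A_{n+1}$, which proves Eq.~\eqref{eq:rigid}.

For both kinds of eigenvalue and all $m\ge n$, Eq.~\eqref{eq:dim} now reads
\begin{equation}\label{eq:dim2}
\dim A_m=\binom mn+r\binom m{n+1}=\binom{d+k}{d}.
\end{equation}

\subsection{Block sizes}\label{sec:blocks}

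Define integers $\mathcal P_j$ by expanding the Gaussian binomial coefficient,
\begin{equation}
\prod_{l=1}^d\frac{1-z^{k+l}}{1-z^l}=\sum_{j=0}^{D}\mathcal P_j\,z^j,\qquad \mathcal P_{-1}=0 .
\end{equation}
Our main result is that, if $t'(\lambda)\neq0$, the restriction of $\tau_m(\lambda)$ to $A_m$ consists of
\begin{equation}\label{eq:jordan}
\boxed{\ \mathcal P_j-\mathcal P_{j-1}\ \text{ Jordan blocks of size }\ D+1-2j,\qquad 0\le j\le D/2 .\ }
\end{equation}
The proof has three steps.

\textbf{Generators.} Put $\gamma=e_1/d$ and consider the quotient $C=A_m/(e_1^2,e_2,\dots,e_d)$, in which $h=(u-\gamma)^d$. Over $C$ the translate $\y(u+\gamma)$ is a solution with denominator $u^d$, so it defines a homomorphism $A_d\to C$. The Weierstrass polynomial of $\tau(u+\gamma)$ is $u^d$. By Eq.~\eqref{eq:rigid} the homomorphism therefore factors through $\C$. Hence, over $C$,
\begin{equation}\label{eq:linear}
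\y(u)=\y_0(u-\gamma),\qquad g(u)=(u-\gamma)^r,\qquad \tau(u)=t(u)-\gamma\,t'(u).
\end{equation}
The first identity shows that $\gamma$ generates $C$. So $e_1,\dots,e_d$ generate the maximal ideal of $A_m$, and therefore the algebra $A_m$.

\textbf{Relations.} Give $e_j$ degree $j$, and let $F^j\subset A_m$ be spanned by the monomials of degree at least $j$. Then $C=A_m/F^2$. By Eq.~\eqref{eq:hq}, the remainder of $u^mg$ on division by $h$ vanishes. By Eq.~\eqref{eq:linear}, either $g=1$, or $g$ differs from $u-\gamma$ by a constant in $F^2$. Taking the terms of lowest degree in each coefficient of the remainder, we find that $\gr A_m=\bigoplus_jF^j/F^{j+1}$ is a quotient of
\begin{equation}\label{eq:B}
B=\C[e_1,\dots,e_d]\Big/\big(\text{coefficients of } u^m(u-\gamma)^r \bmod h\big).
\end{equation}

For $r=0$ this is the standard presentation of the cohomology ring of the Grassmannian $\Gr(d,d+k)$. For $r=1$ it is the cohomology ring of a weighted Grassmannian with the same Betti numbers, as shown in Appendix~\ref{app:wgr}. In both cases the part $B^j$ of degree $j$ has dimension $\mathcal P_j$. By Eq.~\eqref{eq:dim2}, $\dim B=\dim A_m$, and so
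\begin{equation}
\gr A_m=B .
\end{equation}

\textbf{Jordan chains.} The hard Lefschetz theorem holds for projective varieties with finite quotient singularities \cite{Steenbrink}. As $\gamma$ spans $B^1$, it is proportional to an ample class, and the theorem says that $\gamma^{D-2j}:B^j\to B^{D-j}$ is bijective for $j\le D/2$. Thus $B$ has a basis of chains $x,\gamma x,\dots,\gamma^{D-2j}x$ with $x\in B^j$ and $\gamma^{D-2j+1}x=0$. There are $\mathcal P_j-\mathcal P_{j-1}$ chains for each $j$.

By Eq.~\eqref{eq:linear}, the nilpotent part $\eta=\tau(\lambda)-t(\lambda)$ acts on $\gr A_m$ as $-t'(\lambda)\gamma$. Lift the first vector of a chain to $\tilde x\in F^j$, so that $\eta^{D-2j+1}\tilde x\in F^{D-j+2}$. The map $\eta^{D-2j+1}:F^{j+1}\to F^{D-j+2}$ is onto, because it is onto on every graded piece. We can therefore change the lift so that $\eta^{D-2j+1}\tilde x=0$. The vectors $\eta^l\tilde x$ project to a basis of $\gr A_m$, so they form a Jordan basis of $A_m$. This proves Eq.~\eqref{eq:jordan}.

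The condition $t'(\lambda)\ne0$ is also necessary when $D>0$. If it fails, then $\eta\in F^2$ and no block is larger than $D/2+1$. For each $m$ it excludes only finitely many $\lambda$.

\subsection{Counting eigenvalues}

It remains to count the regular and resonant eigenvalues of each level. An eigenvalue of $\theta_j$ has $(n,d)=(j,j)$, $(j,j+1)$ or $(j-1,j)$. By Eq.~\eqref{eq:theta}, it is resonant exactly when $\Lambda_j(0)\Lambda_j(i)$ vanishes on its eigenvector.

This product follows from fusion \cite{KRS}. On one site, $\mathcal L_a(0)\mathcal L_b(i)=(\vec\sigma_a\cdot\vec S)(1-\vec\sigma_b\cdot\vec S)$. Since $(\vec\sigma\cdot\vec S)^2=2-\vec\sigma\cdot\vec S$, this acts as $2$ on the singlet of $a$ and $b$. On the quotient triplet, with spin operator $\vec J$, it acts as $2-2(\vec J\cdot\vec S)^2$. In the Cartesian basis this is $-2$ times the partially transposed swap. Taking the trace over $a$ and $b$ gives
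\begin{equation}
\Lambda_j(0)\Lambda_j(i)=2^j\left[1+(-1)^jU\right],
\end{equation}
where $U$ translates the spin-$1$ chain by one site.

The resonant states are thus those with $U=(-1)^{j+1}$. This pairing of chains of neighbouring lengths is familiar from the lattice supersymmetry of the spin-$1$ chain \cite{Hagendorf}. Let $\rho_n$ be the number of resonant eigenvalues of level $n$, each counted $2S+1$ times. From $\tr U^l=3^{\gcd(n,l)}$ we obtain
\begin{equation}\label{eq:count}
\rho_n+\rho_{n-1}=\frac1n\sum_{l=1}^n(-1)^{(n+1)l}\,3^{\gcd(n,l)},\qquad\rho_0=0 .
\end{equation}
The number of regular eigenvalues is $3^n-\rho_n-\rho_{n-1}$. For $n=1,\dots,5$ there are $3,0,11,10,41$ resonant and $0,6,16,60,192$ regular ones.

Eqs.~\eqref{eq:jordan} and \eqref{eq:count} give all block sizes without solving any Bethe equation. Table~\ref{tab} lists the first cases, and its rows $m=2,3$ agree with Ref.~\cite{CHL}. Since $d+k\le m+1$, no block is larger than $(m+1)^2/4+1$. The fully polarized state of $\theta_n$ has level $n$, so it gives a block of size at least $n(m-n)+1$. The largest block therefore has size $m^2/4+O(m)$.

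\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccccc|}
\hline
Block size&1&2&3&4&5&6&7&8&9\\ \hline
$m=2$&7&&3&&&&&&\\
$m=3$&31&&6&&3&&&&\\
$m=4$&77&&3&16&17&&3&&\\
$m=5$&248&&22&&74&10&22&&14\\ \hline
\end{tabular}
\caption{Number of Jordan blocks of $\tau_m(\lambda)$, away from finitely many values of $\lambda$.}\label{tab}
\end{table}

\section{Correlation functions at long times}\label{sec:corr}

\subsection{Spectral gap}

For real $\lambda$, every eigenvalue satisfies
\begin{equation}\label{eq:gap}
|t(\lambda)|\le\left|\tanh\frac{\pi\lambda}{2}\right|^{d}.
\end{equation}
To prove this, regard $t$ as an eigenvalue of $\theta_n$ and take $u=x-i/2$ with $x$ real. The Hermitian operator $\vec\sigma\cdot\vec S+\frac12$ squares to $\frac94$, so $\mathcal L(u)$ is $(x^2+\frac94)^{1/2}$ times a unitary. On the same line $|u/(1+u^2)|=(x^2+\frac94)^{-1/2}$. Hence $\theta_n(u)$ is the normalized partial trace of a unitary, and $|t(u)|\le1$. As $t$ is real on the real axis, the same holds for $u=x+i/2$.

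The function $t$ is holomorphic and bounded in the strip between these lines, so $|t|\le1$ throughout the strip. The map $u\mapsto\tanh(\pi u/2)$ sends the strip conformally onto the unit disc. The Schwarz lemma for a zero of order $d$ now gives Eq.~\eqref{eq:gap}.

The only eigenvalue of level $1$ is
\begin{equation}
t_1(u)=\frac{u^2}{1+u^2},
\end{equation}
which has $d=2$. Hence $d\ge2$ for every $t\ne1$, and the gap of $\tau_m(\lambda)$ is at least $1/\cosh^2(\pi\lambda/2)$ for all $m$.

\subsection{Amplitudes}

Let $\Sigma=\sum_j\sigma^z_j$. For a polynomial $f$ in the transfer matrices, let $\ell_m(f)=\langle\Sigma\,f[\Sigma]\rangle$ at width $m$, with $\ell_0=\ell_{-1}=0$. By Eq.~\eqref{eq:nest}, $\langle\sigma^z_l\,\tau(\lambda)^N[\sigma^z_j]\rangle$ equals $c_{l-j+1}(N)$ for $l\ge j$ and vanishes for $l<j$. By Eq.~\eqref{eq:shift}, $\tau(0)$ removes $\sigma_1^z$ from $\Sigma$. These two facts give
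\begin{equation}\label{eq:rec}
c_m(N)=(\ell_m-2\ell_{m-1}+\ell_{m-2})\big(\tau(\lambda)^N\big),\qquad \ell_m\big(\tau(0)f\big)=\ell_{m-1}(f).
\end{equation}

Only triplets ($S=1$) contribute to $\ell_m$. Let $\Pi_t$ be the projector on the generalized eigenspace of $t$. By Eq.~\eqref{eq:nest}, the same polynomial represents it at all widths up to $m$. Define the \emph{weight} $\mu_t=\ell_n(\Pi_t)$ at the smallest width at which $t$ occurs. It depends on neither $m$ nor $\lambda$.

For $N>(m+1)^2/4$ the correlation function is a sum over the triplets of level at most $m$ with $t(\lambda)\neq0$,
\begin{equation}\label{eq:amp}
c_m(N)=\sum_t\phi_{t,m}(N)\,t(\lambda)^N,\qquad
\phi_{t,m}(N)=\frac{\kappa\,\mu_t}{\alpha_t^{\,k}}\left(\frac{N\,t'(\lambda)}{t(\lambda)}\right)^{D}+\text{lower powers of }N .
\end{equation}
Here $\phi_{t,m}$ is a polynomial, and
\begin{equation}\label{eq:kappa}
\kappa=\prod_{j=0}^{d-1}\frac{j!}{(k+j)!}\times
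\begin{cases}d^{-D},&t\text{ regular},\\[1mm] n\,\mathbb E\big[(d-\xi)^{-D-1}\big],&t\text{ resonant}.\end{cases}
\end{equation}
The random variable $\xi\in[0,1]$ has density proportional to $\xi^{d-1}(1-\xi)^{k-1}$, with $\xi=1$ if $k=0$.

To derive this, expand $\tau(\lambda)^N=\sum_{j\le D}\binom Nj t(\lambda)^{N-j}\eta^j$ in $A_m$. Because $F^{D+1}=0$, we have exactly $\eta^D=(-\gamma\,t'(\lambda))^D$ and $\tau(0)^k=\alpha_t^kh(0)^k$. Both lie in the one-dimensional space $F^D=B^D$, where Appendix~\ref{app:wgr} gives
\begin{equation}\label{eq:top}
(-\gamma)^D=D!\,\kappa\,h(0)^k .
\end{equation}
The second identity in Eq.~\eqref{eq:rec} yields $\ell_m(\Pi_t\tau(0)^k)=\mu_t$, which fixes the coefficient of $N^D$. The terms $\ell_{m-1}$ and $\ell_{m-2}$ contribute only lower powers of $N$. This proves Eq.~\eqref{eq:amp}.

\subsection{The dominant term}

\textbf{Level one.} For $t_1$ we have $\mu_t=\alpha_t=1$, $d=2$ and $k=m-1$. Substituting $x=1-\xi$,
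\begin{equation}
\mathbb E\big[(2-\xi)^{-2k-1}\big]=k(k+1)\int_0^1\frac{x^{k-1}(1-x)}{(1+x)^{2k+1}}\,dx=(k+1)\left[\frac{x^k}{(1+x)^{2k}}\right]_0^1=\frac{k+1}{4^k}
\end{equation}
for $k\geq1$. Thus $\kappa=4^{-k}/k!^2$, which also holds for $k=0$. As $t_1'/t_1=2/(\lambda(1+\lambda^2))$, the contribution of $t_1$ is the right-hand side of Eq.~\eqref{eq:main}.

\textbf{Higher levels.} Let $0<|\lambda|<1/\sqrt3$. We check that every other triplet has $|t(\lambda)|<t_1(\lambda)$. There is none of level $2$, because the only triplet of $\theta_2$ is $t_1$. Those of level $3$ are \cite{CHL}
\begin{equation}\label{eq:three}
t_*(u)=\frac{u^4(u^2+2)}{(1+u^2)^3},\qquad t_\pm(u)=t_*(u)\pm\frac{\sqrt3\,u^3}{(1+u^2)^3}.
\end{equation}
The largest of their ratios $|t|/t_1$ is $(\lambda^4+2\lambda^2+\sqrt3|\lambda|)/(1+\lambda^2)^2$, which is below $1$ exactly when $|\lambda|<1/\sqrt3$. Level $4$ is treated in Appendix~\ref{app:small}.

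All levels $n\ge5$ are covered at once by Eq.~\eqref{eq:gap}. For $0<\lambda\le1/\sqrt3$ we have $\sinh\pi\lambda<2\pi\lambda$. The ratio $\tanh^5(\pi\lambda/2)/t_1(\lambda)$ therefore has positive logarithmic derivative $5\pi/\sinh(\pi\lambda)-2/(\lambda(1+\lambda^2))$. At the endpoint the ratio is less than $4\,(0.72)^5<1$. This completes the proof of Eq.~\eqref{eq:main}.

The threshold is sharp. Appendix~\ref{app:small} shows that $t_\pm$ have weight $1/3$, so for $|\lambda|>1/\sqrt3$ Eq.~\eqref{eq:main} already fails at $m=3$. For any $\lambda\ne0$, Eq.~\eqref{eq:gap} still confines the eigenvalues that can exceed $t_1$ to a finite list independent of $m$.

\textbf{All orders in $1/N$.} The full contribution of $t_1$ is
\begin{equation}\label{eq:contour}
\phi_{t_1,m}(N)\,t_1(\lambda)^N=\oint\!\!\oint\frac{dv_1\,dv_2}{(2\pi i)^2}\,\frac{\left[1-E(0)\right]^2}{\left[1+(v_1-v_2)^2\right]^2}\,\frac{E(\lambda)^N}{E(0)^m},
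\end{equation}
where both contours are small circles around the origin, and
\begin{equation}
E(u)=\frac{u_1u_2\,(1+u_1u_2)}{(1+u_1^2)(1+u_2^2)},\qquad u_j=u-v_j .
\end{equation}
For $0<|\lambda|<1/\sqrt3$ this equals $c_m(N)$ up to an exponentially small relative error.

To derive it, replace $R_{aj}(u)$ by $R_{aj}(u-\epsilon_j)$, with small distinct real $\epsilon_j$. Neighbouring inhomogeneities are exchanged by conjugation with an $\check R$-matrix. This fixes $\Sigma$, so $\ell_m$ is symmetric in the $\epsilon_j$. The map $\tau(\epsilon_1)$ still removes $\sigma^z_1$ from $\Sigma$, since $R_{a1}(0)=P_{a1}$ and the other gates conserve spin. Inserting $\tau(\epsilon_j)$ in $\ell_m$ therefore deletes site $j$.

By the triangular form of Section~\ref{sec:chains}, $t_1$ splits into the simple eigenvalues $E_{jl}=E|_{v_1=\epsilon_j,v_2=\epsilon_l}$ with $j\le l$. They come from the spin-$1$ chains with one and two sites. At width $1$ the coefficient of $E_{11}$ in $\ell_1$ is $1$. At width $2$, the deletion rule gives $E_{11}$ and $E_{22}$ the coefficient $1+(\epsilon_1-\epsilon_2)^{-2}$. Since $\ell_2(1)=2$, the coefficient of $E_{12}$ is $-2(\epsilon_1-\epsilon_2)^{-2}$. Each further site $s$ divides the coefficient of $E_{jl}$ by $E_{jl}(\epsilon_s)$.

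These coefficients are exactly the residues of $[1+(v_1-v_2)^2]^{-2}\prod_sE(\epsilon_s)^{-1}$ at $(v_1,v_2)=(\epsilon_j,\epsilon_l)$, with both orders added when $j\ne l$. The sum of the spectral projectors is continuous as $\epsilon\to0$. Taking this limit and using Eq.~\eqref{eq:rec} gives Eq.~\eqref{eq:contour}. Its top power of $N$ reproduces Eq.~\eqref{eq:main}, which is an independent check of Eq.~\eqref{eq:kappa}.

\section{Out-of-time-order correlators}\label{sec:otoc}

The transfer matrix for out-of-time-order correlators has two forward and two backward segments of length $m$ \cite{CHL}. In the form \eqref{eq:half}, it is a spin-$1/2$ chain with $2m$ factors $L(u)$ and $2m$ factors $L(u+i)$. By the reordering argument of Section~\ref{sec:chains}, it has the same eigenvalues and multiplicities as $\tau_{2m}$. Its eigenvalue $1$ is thus simple, and Eq.~\eqref{eq:gap} bounds all the others.

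At any fixed distance from the light cone, these correlators therefore approach their limit at least as fast as a polynomial in $N$ times $\tanh^{2N}(\pi\lambda/2)$. The alternating order of the segments violates the condition of Ref.~\cite{MTV}, so we make no claim about their Jordan blocks.

\section{Conclusion}\label{sec:conc}

We have determined the Jordan form of the light-cone transfer matrix of the Heisenberg circuit at every width, away from the stationary points of its eigenvalues. The spectral gap is uniform in the width, while the blocks grow quadratically. The slow relaxation expected deep inside the light cone therefore cannot come from a closing gap. The blocks also fix the polynomial prefactors of the correlations, and for $0<|\lambda|<1/\sqrt3$ the long-time behaviour is explicit at every distance from the light cone.

Our asymptotic results hold at fixed $m$. They do not reach the regime $m\approx N$, where Kardar-Parisi-Zhang scaling is expected, since that would require summing Eq.~\eqref{eq:amp} over all levels. We also have no closed formula for the weights $\mu_t$ beyond level $3$, nor a proof that they are all nonzero.

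\appendix
\section{Appendices}

\subsection{The weighted Grassmannian}\label{app:wgr}

Let $r=1$, so that $d=n+1\ge2$ and $d+k=m+1$. Let $Y$ be the set of nonzero decomposable vectors in $\bigwedge^d(\C^m\oplus\C)$. Let $z\in\C^*$ act on it as $z^d\bigwedge^d\mathrm{diag}(1,\dots,1,z^{-1})$. The space $Y$ is smooth and the weights $d$ and $d-1$ are positive. Hence $\mathcal X=Y/\C^*$ is a projective variety of dimension $D$ with finite quotient singularities, and $H^*(\mathcal X;\C)=H^*_{\C^*}(Y;\C)$. Such weighted Grassmannians were introduced in Ref.~\cite{CR}, and their cohomology was studied in Ref.~\cite{AM}. We derive the presentation that we need.

\textbf{Cohomology.} Let $\C^*$ act on $\Gr=\Gr(d,\C^m\oplus\C)$ through $\mathrm{diag}(1,\dots,1,z^{-1})$. Let $\gamma$ be the Chern class of the character $z^{-1}$, and $e_j$ the Chern classes of the tautological bundle $\mathcal V$. The standard presentation for a Grassmann bundle is
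\begin{equation}
H^*_{\C^*}(\Gr)=\C[\gamma,e_1,\dots,e_d]\big/\big(\text{coefficients of }u^m(u-\gamma)\bmod h\big).
\end{equation}
This ring is free over $\C[\gamma]$, with $\mathcal P_j$ generators of degree $j$.

The space $Y$ is the complement of the zero section in the line bundle $\det\mathcal V\otimes z^d$, whose Euler class is $e_1-d\gamma$. On the fixed components this class restricts to $-d\gamma$ or $-(d-1)\gamma$, up to nilpotent terms. By localization \cite{AB} it is not a zero divisor. The Gysin sequence then gives
\begin{equation}
H^*(\mathcal X)=H^*_{\C^*}(\Gr)/(e_1-d\gamma)=B,\qquad \dim B^j=\mathcal P_j .
\end{equation}

\textbf{The top degree.} Put $V=\prod_{j=0}^{d-1}j!/(k+j)!$. In the ordinary Grassmannian, $h(0)^k$ is the class of a point and $(-e_1)^D$ integrates to the degree $D!\,V$. This proves Eq.~\eqref{eq:top} for $r=0$.

For $r=1$ and $f$ of degree $D$, consider the localized equivariant integral
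\begin{equation}
I(f)=\int_{\Gr}\frac{\gamma f}{d\gamma-e_1}.
\end{equation}
It vanishes on multiples of $d\gamma-e_1$ for degree reasons, so it is a functional on $B^D$. The class $h(0)^k$ is the Euler class of $k$ copies of $\mathcal V^*$. The section given by $k$ coordinates of $\C^m$ vanishes transversally at the single plane $\C^n\oplus\C$, where $e_1=\gamma$. Hence $I(h(0)^k)=1/n$.

The Duistermaat-Heckman formula \cite{DH,AB} gives $\int_{\Gr}e^{-e_1}=V\,\mathbb E[e^{-\gamma\xi}]$. Here $\xi$ is the squared length of the projection of the last basis vector on a uniformly random $d$-plane, and it has the beta distribution stated below Eq.~\eqref{eq:kappa}. Degree by degree,
\begin{equation}
\int_{\Gr}e_1^{D+j}=(-1)^D\,V\,\frac{(D+j)!}{j!}\,\gamma^j\,\mathbb E[\xi^j].
\end{equation}
The geometric series for $1/(d\gamma-e_1)$ converges because $d\ge2$. Summing it gives $I((-\gamma)^D)=D!\,V\,\mathbb E[(d-\xi)^{-D-1}]$, which proves Eq.~\eqref{eq:top} for $r=1$.

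\subsection{Triplets of levels three and four}\label{app:small}

\textbf{Eigenvalues at level four.} Insert $y=(u^3+q_2u^2+q_1u+q_0)/u^4$ in Eq.~\eqref{eq:baxter}. The leading powers give $t=u^4(u^4+3u^2+au+b)/(1+u^2)^4$, and the remaining ones give
\begin{gather*}
a=-2q_2,\qquad aq_2+b=3-5q_1,\qquad aq_1+bq_2=-q_2-9q_0,\\
aq_0+bq_1=1-3q_1,\qquad bq_0=q_0-q_2 .
\end{gather*}
If $q_2=0$, then $a=0$ and $b=\pm2$. If $q_2\ne0$, elimination gives $(b+2)^2(b^2-2b-4)=0$, and the root $b=-2$ leads back to $q_2=0$. The six triplets of $\theta_4$ are therefore
\begin{equation}
(a,b)=(0,\pm2),\quad\big(\pm(\sqrt5-1),\,1+\sqrt5\big),\quad\big(\pm(\sqrt5+1),\,1-\sqrt5\big),
\end{equation}
where $(0,2)$ is $t_*$. For $|\lambda|\le1/\sqrt3$ they all have $|a\lambda+b|<4$. Since $\lambda^2/(1+\lambda^2)^3\le4/27$, we get $|t|/t_1\le\frac4{27}(\frac19+1+4)<1$.

\textbf{Weights at level three.} Let $W$ be the $N\times m$ rectangle of gates that defines $\tau^N$. Then $m-\ell_m(\tau^N)=\frac12\langle(W\Sigma W^\dagger-\Sigma)^2\rangle$. By spin conservation, $\Sigma$ may be replaced here by the magnetization of the $N$ auxiliary qubits. Hence
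\begin{equation}
m-\ell_m(\tau^N)=N-\ell_N(\tau^m).
\end{equation}
Put $s=1/(1+\lambda^2)$. At $m=2$ only $t_1$ contributes, and Eq.~\eqref{eq:contour} gives $c_2(N)=Ns^2[1+(N-1)s]\,t_1^{N-1}$. Together with $c_1(N)=t_1^N$, this determines the first row below. The second row is the integral \eqref{eq:contour} without the factor $[1-E(0)]^2$.
\begin{equation*}
\begin{array}{c|ccc}
f&1&1-\tau&(1-\tau)^2\\ \hline
\ell_3(f)&3&3s-3s^2+s^3&3s^2+O(s^4)\\
\ell_3(\Pi_{t_1}f)&9&9s+3s^2-5s^3&9s^2+10s^3+O(s^4)
\end{array}
\end{equation*}
The difference between the rows comes from the eigenvalues \eqref{eq:three}, where $1-t_*=s+s^2-s^3$. The first column gives $\mu_++\mu_-+\mu_*=-6$. The second is even in $\lambda$, so $\mu_+=\mu_-$. The coefficient of $s^3$ in the third gives $-10=-12+6\mu_+$. Thus $\mu_\pm=1/3$ and $\mu_*=-20/3$.

\end{document}
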